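\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sph}{\mathbb S}
\newcommand{\D}{{\cal D}}
\newcommand{\M}{{\cal M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\set}[1]{\left\{#1\right\}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\title{\bf A short proof of the Mercuri--Perera multiplicity theorems for critical $p$-Laplacian problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the lower bounds of Mercuri and Perera for the number of solutions of the Br\'ezis--Nirenberg problem for the $p$-Laplacian. One step of the fixed point iteration for the equation takes the place of the deformation lemma, and no pseudo-index or global compactness theorem is needed.
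\end{abstract}

\section{Introduction and statement of results}

Let $\Omega \subset \R^N$ be a smooth bounded domain, let $1 < p < N$ and $\lambda > 0$, and write $q = Np/(N-p)$ for the critical Sobolev exponent. This paper is about the number of solutions of
\begin{equation} \label{P}
\left\{\begin{aligned}
- \Delta_p\, u & = \lambda\, |u|^{p-2}\, u + |u|^{q-2}\, u && \text{in } \Omega\\
u & = 0 && \text{on } \partial \Omega,
\end{aligned}\right.
\end{equation}
a problem that goes back to Br\'ezis and Nirenberg \cite{BN}. The earlier results closest to our subject are these:
\begin{enumerate}
\item[$(i)$] For $N > p^2 + p$ there are infinitely many solutions (Devillanova and Solimini \cite{DS1} for $p = 2$, Cao et al.\ \cite{CPY} in general).
\item[$(ii)$] For $p = 2$ and $N \ge 4$, lower bounds of about $N/2$ pairs are due to Devillanova and Solimini \cite{DS2}, Clapp and Weth \cite{CW}, and Chen et al.\ \cite{CSZ}.
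\item[$(iii)$] For $N \ge p^2$ and small $\lambda$ there are $N$ pairs (Barletta et al.\ \cite{BCMP}).
\item[$(iv)$] For $N \ge p^2$ and arbitrary $\lambda$, bounds like those in $(ii)$ were obtained by Mercuri and Perera \cite{MP}.
\end{enumerate}
Our aim is a simpler proof of the results in $(iv)$.

We write $|\cdot|_r$ for the $L^r$-norm and work in $W = W^{1,p}_0(\Omega)$, with norm $\norm{u} = |\nabla u|_p$ and unit sphere $\M$. Functions in $W$ are extended by zero. Let $S$ be the best constant in the inequality $S\, |u|_q^p \le |\nabla u|_p^p$ on $\D^{1,p}(\R^N)$, and put $\sigma = S^{N/p}$. The energy of problem \eqref{P} is
\[
E(u) = \frac{1}{p} \norm{u}^p - \frac{\lambda}{p}\, |u|_p^p - \frac{1}{q}\, |u|_q^q,
\]
and $E(u) = |u|_q^q/N$ when $u$ is a solution. With $i$ the $\Z_2$-cohomological index and $\Psi(u) = 1/|u|_p^p$ on $\M$, the numbers
\[
\lambda_j = \inf \Big\{\sup_A \Psi : A \subset \M \text{ is symmetric and } i(A) \ge j\Big\}, \quad j \ge 1,
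\]
are Dirichlet eigenvalues of $- \Delta_p$ with $0 < \lambda_1 < \lambda_2 \le \cdots$ and $\lambda_j \to \infty$ (see \cite{Pe, PAO}).

\begin{theorem} \label{T1}
Let $N \ge p^2$, and let $m \ge 0$ be the number of indices $j$ with $\lambda_j = \lambda$. Then \eqref{P} has at least $(N - m)/2$ pairs $\pm u$ of solutions with
\begin{equation} \label{energy}
0 < E(u) < \frac{2}{N}\, S^{N/p}.
\end{equation}
\end{theorem}

The three parts of \cite[Theorem 1.1]{MP} are the cases $m = 0$, $\lambda = \lambda_1$ (where $m = 1$), and $\lambda = \lambda_j$ with $j \ge 2$. The next statement is \cite[Theorem 1.2]{MP}.

\begin{theorem} \label{T2}
Let $N^2/(N + 1) > p^2$. Then, whatever the value of $\lambda > 0$, at least $N/2$ pairs of solutions of \eqref{P} satisfy \eqref{energy}.
\end{theorem}

In \cite{MP} these results are deduced from abstract critical point theorems, which we neither use nor reprove. That route involves Benci's pseudo-index, the piercing property, a global compactness theorem, and a pseudo-gradient deformation away from neighborhoods of the bubbles. We make three changes.
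\begin{enumerate}
\item[$(i)$] We minimax a homogeneous quotient, so the index itself suffices.
\item[$(ii)$] To compare indices one needs only an odd continuous map, and the equation supplies one: $u \mapsto (- \Delta_p)^{-1} (\lambda\, |u|^{p-2}\, u + |u|^{q-2}\, u)$. Two applications of H\"older's inequality, together with uniform convexity, show that it does the work of a deformation.
\item[$(iii)$] A single odd real function separates the minimax levels. Consequently we need to know only how much mass a Palais--Smale sequence loses, and this is found by one rescaling.
\end{enumerate}
Like \cite{MP}, we rely on the known classification of nonnegative solutions of the limit equation in $\R^N$ and in a half-space. The other results we quote are standard.

Several ideas come from earlier work. The two-bubble test sphere and the count of two levels per solution are those of \cite{DS2, CW, BCMP, MP}, and the final comparison of exponents is that of \cite{MP}. A linear functional that vanishes at no nontrivial solution is used in \cite[Lemma 2.7]{BCMP}, following \cite{DS2}, and positive and negative parts are compared in \cite[Lemma 2.3]{BCMP}. That inverse iteration lowers Rayleigh quotients is well known (see Hynd and Lindgren \cite{HL}). Degiovanni and Lancelotti \cite{DL} used it to construct bounded sets of given index, as we do in Lemma \ref{hole}, and related duality maps are used to compare minimax values in \cite{TZ, Zh}. The rescaling in Section \ref{S3} is the first step of the method of Struwe \cite{St} and Mercuri and Willem \cite{MW}.

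\section{A minimax multiplicity result} \label{S2}

The index of Fadell and Rabinowitz is defined for paracompact spaces with a free involution, in particular for symmetric subsets of $W \setminus \set{0}$. We use only the following facts, in which $\Sph^n$ is the unit sphere of $\R^{n+1}$.

\begin{proposition}[\cite{FR}; see also \cite{PAO}] \label{index}
We have $i(\emptyset) = 0$ and $i(\Sph^n) = n + 1$. Moreover:
\begin{enumerate}
\item[$(i_1)$] An odd continuous map $A \to B$ forces $i(A) \le i(B)$.
\item[$(i_2)$] $i(A \cup B) \le i(A) + i(B)$ for closed symmetric sets $A$ and $B$.
\item[$(i_3)$] Suspension raises the index of a nonempty compact set $A$ by one. Hence the join $A \ast \Sph^n$, which is the $(n+1)$-fold suspension, has index $i(A) + n + 1$.
\end{enumerate}
\end{proposition}

For $u \in W \setminus \set{0}$, $\mu > 0$, and $j \ge 1$, define
\[
R(u) = \frac{\norm{u}^p - \lambda\, |u|_p^p}{|u|_q^p}, \quad R^\mu = \set{u \ne 0 : R(u) \le \mu}, \quad \mu_j = \inf \set{\mu > 0 : i(R^\mu) \ge j}.
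\]
The following condition will be verified in Section \ref{S3}.
\begin{enumerate}
\item[$(C)$] If $u_n \wto u$ in $W$, $E'(u_n) \to 0$, and $|u_n|_q^q \to t < 2 \sigma$, then $E'(u) = 0$ and $t - |u|_q^q \in \set{0,\sigma}$.
\end{enumerate}

\begin{theorem} \label{count}
Suppose that $(C)$ holds and that $0 < \mu_{k+1} \le \cdots \le \mu_{k+l} < 2^{p/N} S$. Then at least $(l - 1)/2$ pairs of solutions of \eqref{P} satisfy \eqref{energy}.
\end{theorem}

Recall that $W$ is uniformly convex and that $A_p = - \Delta_p$ is an odd homeomorphism of $W$ onto $W^\ast$, uniformly continuous on bounded sets, with $(A_p\, v,w) \le \norm{v}^{p-1} \norm{w}$. Also, by the Sobolev inequality, for $z_n \in \D^{1,p}(\R^N)$,
\begin{equation} \label{gap}
|\nabla z_n|_p^p \to d \ \text{ and } \ |z_n|_q^q \to d \quad \Longrightarrow \quad d = 0 \ \text{ or } \ d \ge \sigma.
\end{equation}

\begin{lemma} \label{chain}
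Let $[\,\cdot\,]$ be a norm on $W$ and let $u, v \in W$ with $u \ne 0$. Suppose that $(A_p\, v,w) \le [u]^{p-1}\, [w]$ for all $w \in W$, with equality for $w = u$. Then $v \ne 0$ and
\begin{equation} \label{ch}
\frac{[u]}{\norm{u}} \le \frac{\norm{v}^{p-1}}{[u]^{p-1}} \le \frac{[v]}{\norm{v}}.
\end{equation}
\end{lemma}

\begin{proof}
We have $[u]^p = (A_p\, v,u) \le \norm{v}^{p-1} \norm{u}$ and $\norm{v}^p = (A_p\, v,v) \le [u]^{p-1}\, [v]$.
\end{proof}

The next lemma is our substitute for a deformation lemma. Set
\[
M_\mu = \set{u \in W : |u|_q^q = \mu^{N/p}},
\]
and note that $|u|_q^{q-p} = \mu$ on $M_\mu$.

\begin{lemma} \label{descent}
Let $\mu > 0$, and let $F$ be a symmetric subset of $M_\mu$ that contains no bounded sequence $(u_n)$ with $E'(u_n) \to 0$. Then $i(F \cap R^{\mu + \eps}) \le i(R^{\mu - \eps})$ for some $\eps \in (0,\mu)$.
\end{lemma}

\begin{proof}
The map
\[
Tu = A_p^{-1} \big(\lambda\, |u|^{p-2}\, u + |u|^{q-2}\, u\big)
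\]
is odd and continuous. Consider the norm $[w] = (\lambda\, |w|_p^p + \mu\, |w|_q^p)^{1/p}$. For $u \in M_\mu$, H\"older's inequality gives
\[
(A_p\, Tu,w) \le \lambda\, |u|_p^{p-1}\, |w|_p + \mu\, |u|_q^{p-1}\, |w|_q \le [u]^{p-1}\, [w],
\]
with equality for $w = u$. So $v = Tu$ is nonzero and satisfies \eqref{ch}.

By $(i_1)$ it is enough to find $\eps$ with $T(F \cap R^{\mu + \eps}) \subset R^{\mu - \eps}$. If there is none, there are $u_n \in F$ and $v_n = Tu_n$ with $R(u_n) \le \mu + 1/n$ and $R(v_n) > \mu - 1/n$. The identity $[w]^p - \norm{w}^p = (\mu - R(w))\, |w|_q^p$ and the Sobolev inequality give
\[
\frac{[u_n]^p}{\norm{u_n}^p} \ge 1 - \frac{1}{nS}, \qquad \frac{[v_n]^p}{\norm{v_n}^p} \le 1 + \frac{1}{nS}.
\]
Hence all three terms of \eqref{ch} tend to $1$. Since $|u_n|_q$ is fixed and $\Omega$ is bounded, $[u_n] \to a \in (0,\infty)$ along a subsequence, and then $\norm{u_n} \to a$ and $\norm{v_n} \to a$. Now
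\[
\norm{v_n}^{p-1} \norm{u_n + v_n} \ge (A_p\, v_n,u_n + v_n) = [u_n]^p + \norm{v_n}^p \to 2a^p,
\]
so $u_n - v_n \to 0$ by uniform convexity. Therefore $E'(u_n) = A_p\, u_n - A_p\, v_n \to 0$, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Let $K$ be the set of solutions with $|u|_q^q < 2 \sigma$. Its nonzero elements satisfy \eqref{energy}, so we may suppose that $K$ consists of $0$ and a finite number $\nu$ of pairs. We must show that $l \le 2 \nu + 1$.

Fix $j \in \set{k + 1,\dots,k + l}$, and put $\mu = \mu_j$ and $t = \mu^{N/p} \in (0,2 \sigma)$. Since $R$ is constant on rays, for every $\eps \in (0,\mu)$,
\begin{equation} \label{jump}
i(R^{\mu - \eps}) \le j - 1, \qquad i(M_\mu \cap R^{\mu + \eps}) = i(R^{\mu + \eps}) \ge j.
\end{equation}
By Lemma \ref{descent}, then, $M_\mu$ contains a bounded sequence with $E'(u_n) \to 0$. By $(C)$, $t$ equals $|u|_q^q$ or $|u|_q^q + \sigma$ for some $u \in K$. There are at most $2 \nu + 1$ positive numbers of this form, so it remains to prove that $\mu_j < \mu_{j+1}$.

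Since $W^\ast$ is not a finite union of proper subspaces, some $\ell \in W^\ast$ vanishes nowhere on $K \setminus \set{0}$. Scale it so that $|\ell| \ge 3 \sigma$ there. With $u^\pm = \max \set{\pm u,0}$, let
\[
f(u) = \ell(u) + |u^+|_q^q - |u^-|_q^q, \qquad F = \set{u \in M_\mu : |f(u)| \le \sigma/2}.
\]
The function $f$ is odd and continuous. We claim that $F$ satisfies the hypothesis of Lemma \ref{descent}. Otherwise there are $u_n \in F$ with $E'(u_n) \to 0$ and $u_n \wto u$, and $u \in K$ by $(C)$. If $u \ne 0$, then $\liminf |f(u_n)| \ge 3 \sigma - t > \sigma$, which is impossible. If $u = 0$, testing with $u_n^\pm$ gives $\norm{u_n^\pm}^p - |u_n^\pm|_q^q \to 0$. Along a subsequence $|u_n^\pm|_q^q \to t^\pm$, and by \eqref{gap} each of $t^\pm$ is $0$ or at least $\sigma$. As $t^+ + t^- = t \in (0,2 \sigma)$, exactly one of them is $0$. So $|f(u_n)| \to t \ge \sigma$, which is again impossible.

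The sign of $f$ is an odd continuous map from $\set{|f| \ge \sigma/2}$ to $\Sph^0$, so this set has index at most $1$. By $(i_2)$, Lemma \ref{descent}, and \eqref{jump}, for some $\eps > 0$,
\[
i(R^{\mu + \eps}) \le i(F \cap R^{\mu + \eps}) + 1 \le i(R^{\mu - \eps}) + 1 \le j.
\]
Thus $\mu_{j+1} \ge \mu + \eps > \mu_j$.
\end{proof}

\section{The compactness condition} \label{S3}

Here we verify $(C)$, using the following published results.
\begin{enumerate}
\item[(a)] (Br\'ezis and Lieb \cite{BL}.) If $(g_n)$ is bounded in $L^r$, $1 < r < \infty$, and $g_n \to g$ a.e., then $|g_n - g|_r^r = |g_n|_r^r - |g|_r^r + o(1)$.

\item[(b)] (Boccardo and Murat \cite{BM}.) Let $O$ be a bounded open set and let $v_n \wto v$ in $W^{1,p}(O)$. If $- \Delta_p\, v_n = g_n + h_n$ with $(g_n)$ bounded in $L^1(O)$ and $h_n \to 0$ in $W^{-1,p'}(O)$, then $\nabla v_n \to \nabla v$ a.e.\ along a subsequence.

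\item[(c)] (Solimini \cite{So}.) If $(w_n)$ is bounded in $\D^{1,p}(\R^N)$ and $|w_n|_q \not\to 0$, then there are $r_n > 0$ and $y_n \in \R^N$ such that a subsequence of $r_n^{(N-p)/p}\, w_n(y_n + r_n\, \cdot)$ has a nonzero weak limit.

\item[(d)] Let $H$ be $\R^N$ or an open half-space, and let $v \in \D^{1,p}_0(H)$ be a nonzero nonnegative weak solution of $- \Delta_p\, v = v^{q-1}$ in $H$. Then $H = \R^N$ (Mercuri and Willem \cite[Theorem 1.1]{MW}). Moreover $v$, which is positive by \cite{Va}, is an extremal of the Sobolev inequality (Damascelli et al.\ \cite{DMMS}, V\'etois \cite{Ve}, Sciunzi \cite[Theorem 1.1]{Sc}). In particular $|\nabla v|_p^p = |v|_q^q = \sigma$.
\end{enumerate}

\begin{theorem} \label{compact}
Condition $(C)$ holds.
\end{theorem}

\begin{proof}
Let $u_n$, $u$, and $t$ be as in $(C)$. We pass to subsequences without comment. We have $u_n \to u$ in $L^p$ and a.e., and $\nabla u_n \to \nabla u$ a.e.\ by (b). A bounded sequence in $L^r$, $1 < r < \infty$, that converges a.e.\ converges weakly, so $E'(u) = 0$. Put $w_n = u_n - u$ and $d = t - |u|_q^q$. From (a) and $(E'(u_n),u_n) \to 0 = (E'(u),u)$ we get
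\begin{equation} \label{rest}
|\nabla w_n|_p^p \to d, \qquad |w_n|_q^q \to d.
\end{equation}
Assuming that $d > 0$, we show that $d = \sigma$.

Take $r_n$ and $y_n$ from (c), and write $\rho_n g = r_n^{(N-p)/p}\, g(y_n + r_n\, \cdot)$. This rescaling preserves $|\nabla g|_p$ and $|g|_q$, and $\rho_n w_n \to v \ne 0$ weakly and a.e. Since $|\rho_n w_n|_p = |w_n|_p/r_n$ and $|w_n|_p \to 0$, Fatou's lemma forces $r_n \to 0$. By the absolute continuity of the integral, $\rho_n u \to 0$ in $W^{1,p}$ of every ball. Hence $v_n = \rho_n u_n \wto v$.

The function $v_n$ vanishes outside $\Omega_n = (\Omega - y_n)/r_n$. As $\partial \Omega$ is smooth and $r_n \to 0$, the sets $\Omega_n$ tend to a set $H$ that is $\R^N$, an open half-space, or empty. This means that compact subsets of $H$ eventually lie in $\Omega_n$, and compact subsets of $\R^N \setminus \overline{H}$ eventually miss $\Omega_n$. So $v = 0$ a.e.\ outside $H$, whence $H \ne \emptyset$ and $v \in \D^{1,p}_0(H)$. On each ball $B \Subset H$,
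\[
- \Delta_p\, v_n = \lambda\, r_n^p\, |v_n|^{p-2}\, v_n + |v_n|^{q-2}\, v_n + o(1) \quad \text{in } W^{-1,p'}(B).
\]
By (b), $\nabla v_n \to \nabla v$ a.e.\ in $H$, and the same is trivially true outside $\overline{H}$. It follows that $\nabla (\rho_n w_n) \to \nabla v$ a.e.\ in $\R^N$ and that $- \Delta_p\, v = |v|^{q-2}\, v$ in $H$.

Testing with $v^\pm$ gives $|\nabla v^\pm|_p^p = |v^\pm|_q^q$. Since $|v|_q^q \le d < 2 \sigma$, \eqref{gap} shows that $v^+ = 0$ or $v^- = 0$. So $|\nabla v|_p^p = |v|_q^q = \sigma$ by (d). By (a) and \eqref{rest}, $z_n = \rho_n w_n - v$ satisfies $|\nabla z_n|_p^p \to d - \sigma$ and $|z_n|_q^q \to d - \sigma$. As $d - \sigma < \sigma$, \eqref{gap} gives $d = \sigma$.
\end{proof}

\section{Proofs of the main theorems} \label{S4}

It remains to estimate the levels $\mu_j$. We place the origin in $\Omega$, write $B_r$ for the ball of radius $r$ about it, and take $\delta \in (0,1)$ so small that $B_{4 \delta} \Subset \Omega$. The letters $a, a_1, a_2, \dots$ denote positive constants independent of $\delta$.

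\begin{lemma} \label{hole}
Let $j \ge 1$ and $\lambda_j \le \lambda$. For small $\delta$ there is a compact symmetric set $C_\delta \subset W \setminus \set{0}$ with $i(C_\delta) \ge j$, whose elements vanish on $B_{3 \delta}$, such that
\[
\max_{C_\delta} R \le \begin{cases}
0 & \text{if } \lambda_j < \lambda\\
a\, \delta^{N-p} & \text{if } \lambda_j = \lambda.
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\Lambda = \lambda_j + \delta^{N-p}$ and $A = \set{u \in \M : \Psi(u) \le \Lambda}$, so that $i(A) \ge j$. For $u \in A$ put $v = A_p^{-1}(|u|^{p-2}\, u)$ and $Pu = v/\norm{v}$. Lemma \ref{chain} with $[\,\cdot\,] = |\cdot|_p$ gives
\[
\Psi(Pu) \le \Psi(u), \qquad \norm{v}^{p-1} \ge |u|_p^p \ge \frac{1}{\lambda_j + 1}.
\]
So $P$ is an odd continuous map of $A$ into itself, and $P(A)$ is relatively compact by Rellich's theorem. We also have the standard estimates
\[
|v|_{rq/p} \le c_r\, |u|_r \quad (p \le r < \infty), \qquad |v|_\infty \le c_r\, |u|_r \quad (r > N).
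\]
The first comes from testing with truncations of $|v|^{r-p}\, v$ and using the Sobolev inequality. The second is Stampacchia's bound for a right-hand side in $L^s$ with $s > N/p$ (see, e.g., \cite{GV}). Hence there are $n \ge 1$ and $b > 0$, independent of $\delta$, such that $|u|_\infty \le b$ on $P^n(A)$. The closure $C$ of $P^n(A)$ is a compact symmetric subset of $A$ on which the same bound holds, and $i(C) \ge j$ by $(i_1)$.

For $u \in C$ let
\[
u_\delta = \max \set{- h,\min \set{u,h}}, \quad \text{where } h(x) = b\, \min \set{1,(|x|/\delta - 3)^+}.
\]
The map $u \mapsto u_\delta$ is odd and continuous into $W$. We have $u_\delta = 0$ on $B_{3 \delta}$, $u_\delta = u$ outside $B_{4 \delta}$, and $|\nabla u_\delta| \le \max \set{|\nabla u|,|\nabla h|}$ a.e. Therefore
\[
\norm{u_\delta}^p \le 1 + a_1\, \delta^{N-p}, \qquad |u_\delta|_p^p \ge \frac{1}{\Lambda} - b^p\, |B_{4 \delta}| \ge \frac{1}{\lambda_j} - a_2\, \delta^{N-p}.
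\]
For small $\delta$, the denominator of $R(u_\delta)$ is thus at least $a_3$, and its numerator is at most $1 - \lambda/\lambda_j + a_4\, \delta^{N-p}$. So $C_\delta = \set{u_\delta : u \in C}$ has the required properties.
\end{proof}

The next estimate is classical. We include a proof in order to follow the dependence on $\delta$.

\begin{lemma} \label{bump}
Let $N \ge p^2$. There is $\psi_\delta \in W \setminus \set{0}$, vanishing outside $B_\delta$, with $R(\psi_\delta) < S$. If $N > p^2$, it can be chosen so that
\[
R(\psi_\delta) \le S - a\, \delta^\gamma, \qquad \gamma = \frac{p\, (N - p)}{N - p^2}.
\]
\end{lemma}

\begin{proof}
Let $U(x) = c\, (1 + |x|^{p/(p-1)})^{-(N-p)/p}$ be Talenti's extremal \cite{Ta}, normalized by $|U|_q = 1$, so that $|\nabla U|_p^p = S$. Let $U_L \le c\, L^{-(N-p)/(p-1)}$ be its value on $\partial B_L$, and put $\phi_L = (U - U_L)^+$. Then $|\nabla \phi_L|_p^p \le S$. Since $U^{q-1}$ is integrable, convexity gives
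\[
1 \ge |\phi_L|_q^q \ge 1 - q\, U_L \int_{\R^N} U^{q-1}\, dx \ge 1 - a_1\, L^{-(N-p)/(p-1)}.
\]
So there is $L_0$, independent of $\delta$, such that for $L \ge L_0$ the function $\psi_\delta(x) = \phi_L(Lx/\delta)$ satisfies
\[
R(\psi_\delta) = \frac{|\nabla \phi_L|_p^p - \lambda\, (\delta/L)^p\, |\phi_L|_p^p}{|\phi_L|_q^p} \le S - L^{-p} \left(\lambda\, \delta^p\, |\phi_L|_p^p - a_2\, L^{-(N-p^2)/(p-1)}\right).
\]
As $L \to \infty$, $|\phi_L|_p$ increases to $|U|_p$. If $N = p^2$, then $|U|_p = \infty$, and any sufficiently large $L$ will do. If $N > p^2$, take $L = \kappa\, \delta^{-p(p-1)/(N-p^2)}$ with a large fixed $\kappa$. The expression in parentheses is then at least $a_3\, \delta^p$, and $\delta^p L^{-p} = \kappa^{-p}\, \delta^\gamma$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{T1} and \ref{T2}]
Let $k \ge 0$ be the number of indices $j$ with $\lambda_j \le \lambda$. Choose $\mu \in (0,S)$ with $\lambda/(1 - \mu/S) < \lambda_{k+1}$. For $u \in \M \cap R^\mu$ we have $1 \le \lambda\, |u|_p^p + \mu/S$, that is, $\Psi(u) \le \lambda/(1 - \mu/S)$. The definition of $\lambda_{k+1}$ now gives $i(R^\mu) = i(\M \cap R^\mu) \le k$, so $\mu_{k+1} > 0$.

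For Theorem \ref{T1} put $j = k - m$, so that $j = 0$ or $\lambda_j < \lambda$. For Theorem \ref{T2}, whose hypothesis implies $N > p^2$, the case $m = 0$ is contained in Theorem \ref{T1}. So we assume that $\lambda = \lambda_k$ and put $j = k$. In both cases we claim that
\begin{equation} \label{upper}
\mu_{j+N+1} < 2^{p/N} S.
\end{equation}
Both theorems follow from this and Theorems \ref{count} and \ref{compact}, with $l = j - k + N + 1$ (there is nothing to prove if $l \le 1$).

Write $J = (R^+)^{N/p}$. If $u_1,\dots,u_n \in W \setminus \set{0}$ are nonzero on pairwise disjoint sets and $u$ is their sum, then H\"older's inequality with exponents $N/p$ and $q/p$ gives
\[
\norm{u}^p - \lambda\, |u|_p^p = \sum_s R(u_s)\, |u_s|_q^p \le \Big(\sum_s J(u_s)\Big)^{p/N} |u|_q^p.
\]
Thus $J(u) \le \sum_s J(u_s)$.

For $(y,\tau) \in \Sph^N \subset \R^N \times \R$, set
\[
\varphi(y,\tau) = (1 + 2 \tau)^+\, \psi_\delta(\cdot - 2 \delta y) - (1 - 2 \tau)^+\, \psi_\delta(\cdot + 2 \delta y).
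\]
This is an odd continuous map into $W$, and its values vanish outside $B_{3 \delta}$. At least one of the two coefficients is positive. If both are, then $|\tau| < 1/2$, so $|y| > 1/2$ and the two terms have disjoint supports. Hence $\varphi$ never vanishes and $J \circ \varphi \le 2 J(\psi_\delta) < 2 \sigma$. When $j = 0$, this proves \eqref{upper}.

When $j \ge 1$, the elements of $C_\delta$ vanish on $B_{3 \delta}$, so
\[
(u,x,s) \mapsto (1 - s)\, u + s\, \varphi(x), \qquad u \in C_\delta,\ x \in \Sph^N,\ s \in [0,1],
\]
defines an odd continuous map of the join $C_\delta \ast \Sph^N$ into $W \setminus \set{0}$. By $(i_1)$ and $(i_3)$ its image has index at least $j + N + 1$, and on this image
\[
J \le \max_{C_\delta} J + 2 J(\psi_\delta).
\]
It suffices to make the right-hand side less than $2 \sigma$. In Theorem \ref{T1} this holds for small $\delta$ because the first term is $0$. In Theorem \ref{T2}, Lemmas \ref{hole} and \ref{bump} bound the right-hand side, for small $\delta$, by
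\[
2 \sigma + a_1\, \delta^{N(N-p)/p} - a_2\, \delta^\gamma.
\]
The hypothesis $N^2/(N + 1) > p^2$ says exactly that $N(N - p)/p > \gamma$, so this too is less than $2 \sigma$ for small $\delta$.
\end{proof}

\end{document}
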